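\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Lower semicontinuity of the total variation\\ in general metric spaces, and\\ a characterization of quasiopen sets
\footnote{{\bf Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, total variation, quasiopen set,
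lower semicontinuity, fine topology, capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an arbitrary separable metric space with a measure that is finite on balls, we prove that the total variation is lower semicontinuous in all $1$-quasiopen sets. This removes completeness, doubling and the Poincar\'e inequality from a theorem of Lahti. We then answer his question whether lower semicontinuity characterizes $1$-quasiopen sets. It does not, even in $\R^n$, $n\ge 2$, and even up to sets of measure zero. However, a converse holds if the measure is allowed to vary: in a complete doubling space $(X,d,\mu)$ with a $(1,1)$-Poincar\'e inequality, a Borel set $U$ is $1$-quasiopen if and only if lower semicontinuity holds in $U\times\R$ for every measure on $X\times\R$ whose projection is at most $\mu$.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a separable metric space with a Borel regular measure that is finite on balls. Given a measurable set $U\subset X$ and $u\in L^1_{\loc}(U)$, relaxing the Sobolev energy inside $U$ produces the quantity
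\begin{equation}\label{eq:a}
a(u,U):=\inf\left\{\liminf_{i\to\infty}\int_U g_{u_i}\,d\mu:\,
u_i\in N^{1,1}_{\loc}(U),\ u_i\to u\textrm{ in }L^1_{\loc}(U)\right\};
\end{equation}
the notation is explained in Section \ref{sec:notation}. For open $U$ this is the total variation $\|Du\|(U)$. For other sets, $\|Du\|(U)$ is the infimum over open supersets, and it may exceed $a(u,U)$. We study the following two properties of $U$.
\begin{itemize}
\item[(I)] If $\|Du\|(U)<\infty$, then $\|Du\|(U)=a(u,U)$.
\item[(L)] If $\|Du\|(U)<\infty$ and $u_i\to u$ in $L^1_{\loc}(U)$, then
\[
\|Du\|(U)\le\liminf_{i\to\infty}\|Du_i\|(U).
\]
\end{itemize}

Lahti \cite[Theorems 4.3 and 4.5]{L} proved (I) and (L) for $1$-quasiopen sets, assuming that $X$ is complete, $\mu$ is doubling, and a $(1,1)$-Poincar\'e inequality holds. He showed that the condition $\|Du\|(U)<\infty$ cannot be omitted, and he posed the open problem of whether a measurable set satisfying (I) or (L) must be $1$-quasiopen. His results were developed further in \cite{L-Leib,L-DC}, under the same three assumptions. Closely related Euclidean results, for integrands that are lower semicontinuous in the sense of capacity, are due to Amar, De Cicco and Fusco \cite{ADF}. In locally complete spaces without doubling or a Poincar\'e inequality, the usual definitions of the total variation are known to agree \cite{AD,APS}, and Newton-Sobolev functions are quasicontinuous \cite{EP}. We know of no earlier version of (I) or (L) in that generality.

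Our first result, Theorem \ref{thm:main}, is that every $1$-quasiopen set satisfies (I) and (L), \emph{with none of the three assumptions}. The proof in \cite{L} uses a boxing inequality and the absolute continuity of $\|Du\|$ with respect to capacity. We replace these by an elementary inequality that splits a function into two parts at almost no cost in total variation. The same inequality extends the uniform absolute continuity theorem of \cite{L}, see Theorem \ref{thm:uac}.

Next we solve the open problem in the negative. Theorem \ref{thm:counter} gives, for every $n\ge2$, a $G_\delta$ set $U\subset\R^n$ of positive measure that satisfies (I) and (L), although it contains no $1$-quasiopen set of positive measure, even after modification in a null set.

Finally we identify what does distinguish quasiopen sets. If $U$ is $1$-quasiopen, then so is $U\times\R$, for any measure on $X\times\R$ whose projection is at most $\mu$. Such measures are in general far from doubling, but Theorem \ref{thm:main} applies to them. In Theorem \ref{thm:char} we prove the converse in the setting of \cite{L}: \emph{a Borel set $U$ is $1$-quasiopen if and only if $U\times\R$ satisfies} (L) \emph{for all these measures}. Example \ref{ex:tree} shows that this converse, unlike Theorem \ref{thm:main}, fails in general compact spaces.

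\section{Notation and definitions}\label{sec:notation}

Here we fix the setting and recall the basic notions; our general reference is \cite{BB}.

By a metric measure space we mean a separable metric space $(X,d)$ with a Borel regular outer measure $\mu$ that is finite on balls. Nothing more is assumed unless stated. For measurable $U$, membership and convergence in $L^1_{\loc}(U)$ mean membership and convergence in $L^1(U\cap B(x,r))$ for every $x\in U$ and some $r=r(x)>0$, and similarly for other local spaces. By the Lindel\"of property, convergence in $L^1_{\loc}(U)$ implies convergence in measure on bounded subsets of $U$. We write $T_ku:=\min\{k,\max\{-k,u\}\}$, and $f_\#\nu$ denotes the push-forward of a measure $\nu$.

Curves are nonconstant, compact, rectifiable, and parametrized by arc length. A Borel function $g\ge0$ is an upper gradient of $u$ in $U$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every curve $\gamma$ in $U$ with end points $x,y$. A measurable function $g\ge 0$ is a $1$-weak upper gradient if this holds for $1$-almost every curve, that is, outside a family of zero $1$-modulus. The space $N^{1,1}(U)$ consists of the everywhere defined functions for which
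\[
\|u\|_{N^{1,1}(U)}:=\|u\|_{L^1(U)}+\inf_g\|g\|_{L^1(U)}<\infty,
\]
where $g$ runs over the upper gradients of $u$ in $U$. Each $u\in N^{1,1}_{\loc}(U)$ has a minimal $1$-weak upper gradient $g_u$ in $U$.

We freely use the following facts from \cite[Chapters 1 and 2]{BB}. We have $g_{u+v}\le g_u+g_v$, $g_{uv}\le|u|g_v+|v|g_u$, and $g_u=g_v$ almost everywhere in any set where $u-v$ is constant. Restriction to an open subset does not change $g_u$. For every $\eps>0$ there is an upper gradient $g$ of $u$ with $\|g-g_u\|_{L^1}<\eps$. The last fact implies that if $f\colon(Y,\nu)\to(X,\mu)$ is $L$-Lipschitz with $f_\#\nu\le C\mu$, and $v\in N^{1,1}_{\loc}(X)$ is real-valued, then
\begin{equation}\label{eq:pullback}
g_{v\circ f}\le L\,g_v\circ f\quad\nu\textrm{-almost everywhere}.
\end{equation}

The $1$-capacity is
\[
\capa_1(A):=\inf\{\|\eta\|_{N^{1,1}(X)}:\,0\le\eta\le1,\ \eta=1\textrm{ on }A\}.
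\]
A set $U$ is \emph{$1$-quasiopen} if there are open sets $G$ of arbitrarily small $1$-capacity for which $U\cup G$ is open. Such a set differs from a $G_\delta$ superset by a set of zero capacity, so it is measurable. If $X$ is locally complete, then $\capa_1$ is an outer capacity, that is, $\capa_1(A)$ is the infimum of the capacities of the open supersets of $A$ \cite[Theorem 1.5]{EP}.

With $a$ as in \eqref{eq:a}, we put $\|Du\|(\Om):=a(u,\Om)$ for open $\Om$, and
\[
\|Du\|(A):=\inf\{\|Du\|(\Om):\,\Om\supset A\textrm{ open},\ u\in L^1_{\loc}(\Om)\}
\]
in general, with $\inf\emptyset=\infty$. The perimeter is $P(E,A):=\|D\chi_E\|(A)$. Note that $a(u,U)$ is subadditive in $u$ and increasing in $U$, so that $a(u,U)\le\|Du\|(U)$. In locally complete spaces, $\|Du\|$ is the variation measure of Miranda \cite{M}, which is defined with locally Lipschitz approximations and used in \cite{L}; see \cite{AD,APS}. In particular, on a compact space $\|Du\|(X)$ can be computed with Lipschitz approximations. In $\R^n$ it is the classical measure $|Du|$.

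We allow balls of measure zero. This is harmless: if $Y\subset X$ is closed and $\mu(X\setminus Y)=0$, then $1$-almost every curve lies in $Y$, so all the quantities above can be computed in $Y$, for instance in the support of $\mu$.

\section{Preliminary results}

This section contains the estimates behind Theorems \ref{thm:main} and \ref{thm:uac}. We first check that $a(\cdot,U)$ is lower semicontinuous for every $U$.

\begin{lemma}\label{lem:lsc}
Let $U$ be measurable, let $u,u_i\in L^1_{\loc}(U)$, and suppose that $u_i\to u$ in measure on bounded subsets of $U$. Then $a(u,U)\le\liminf_i a(u_i,U)$. In particular, {\rm(I)} implies {\rm(L)}.
\end{lemma}

\begin{proof}
Let $t>\liminf_i a(u_i,U)$, fix $x_0\in X$, and put $U_k:=U\cap B(x_0,k)$. Given $k\in\N$, choose $i$ with $a(u_i,U)<t$ and $\|T_ku_i-T_ku\|_{L^1(U_k)}<1/k$. Then choose $v_k\in N^{1,1}_{\loc}(U)$ with $\int_Ug_{v_k}\,d\mu<t$ and $\|T_kv_k-T_ku_i\|_{L^1(U_k)}<1/k$. Now $T_kv_k\to u$ in $L^1_{\loc}(U)$, so $a(u,U)\le t$. The last claim follows since $a(u_i,U)\le\|Du_i\|(U)$.
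\end{proof}

Next comes the splitting inequality. It is essential that the coefficient of $\|Du\|(\Om)$ is one.

\begin{lemma}\label{lem:split}
Let $\Om$ be open, $u\in L^1_{\loc}(\Om)$, $k>0$, and $\eta\in N^{1,1}(X)$ with $0\le\eta\le1$. Then $\widetilde u:=(1-\eta)T_ku$ satisfies
\[
\|D\widetilde u\|(\Om)+\|D(u-\widetilde u)\|(\Om)\le\|Du\|(\Om)+2k\int_Xg_\eta\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $v\in N^{1,1}_{\loc}(\Om)$ and $A:=\{|v|\le k\}$. For $\widetilde v=(1-\eta)T_kv$ and $v-\widetilde v=\eta T_kv+(v-T_kv)$ we have
\[
g_{\widetilde v}\le(1-\eta)\chi_Ag_v+kg_\eta,\qquad
g_{v-\widetilde v}\le\eta\chi_Ag_v+kg_\eta+(1-\chi_A)g_v.
\]
The right-hand sides add up to $g_v+2kg_\eta$. If $v_i\to u$ in $L^1_{\loc}(\Om)$, then $\widetilde v_i\to\widetilde u$ and $v_i-\widetilde v_i\to u-\widetilde u$ in $L^1_{\loc}(\Om)$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:remainder}
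Let $\Om$ be open, and suppose that $u_k\to u$ in $L^1_{\loc}(\Om)$ and $\|Du_k\|(\Om)\to\|Du\|(\Om)<\infty$. If $0\le\eta_k\le1$ and $\|\eta_k\|_{N^{1,1}(X)}\le k^{-2}$, then
\[
\|D(u_k-(1-\eta_k)T_ku_k)\|(\Om)\to0.
\]
\end{proposition}

\begin{proof}
The functions $\widetilde u_k:=(1-\eta_k)T_ku_k$ converge to $u$ in $L^1_{\loc}(\Om)$, so that $\liminf_k\|D\widetilde u_k\|(\Om)\ge\|Du\|(\Om)$ by Lemma \ref{lem:lsc}. By Lemma \ref{lem:split}, for large $k$,
\[
\|D(u_k-\widetilde u_k)\|(\Om)\le\|Du_k\|(\Om)-\|D\widetilde u_k\|(\Om)+2/k,
\]
and the upper limit of the right-hand side is at most zero.
\end{proof}

The last lemma uses the argument for gluing along curves from the proof of \cite[Proposition 4.4]{L}.

\begin{lemma}\label{lem:extend}
Let $U$ be $1$-quasiopen, let $G$ and $U\cup G$ be open, and let $\eta\in N^{1,1}(X)$ with $0\le\eta\le1$ and $\eta=1$ on $G$. If $u\in L^1_{\loc}(U)$ and $k>0$, then $\widetilde u:=(1-\eta)T_ku$, taken to be zero on $G$, satisfies
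\[
\|D\widetilde u\|(U\cup G)\le a(u,U)+k\int_Xg_\eta\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $v\in N^{1,1}_{\loc}(U)$ with $g_v\in L^1(U)$, and put $g:=\chi_Ug_v+kg_\eta$. Then $g$ is a $1$-weak upper gradient of $\widetilde v:=(1-\eta)T_kv$ in $U$, and trivially also in $G$. For $1$-almost every curve $\gamma$ the set $\gamma^{-1}(U)$ is relatively open. This is \cite[Remark 3.5]{S}, which holds in arbitrary spaces; see also \cite{BBM}. By the Lebesgue number lemma, $1$-almost every curve in $U\cup G$ therefore splits into finitely many subcurves, each lying in $U$ or in $G$. By \cite[Lemma 1.34]{BB} we may assume that the upper gradient inequality holds on each of them. Hence $g$ is a $1$-weak upper gradient of $\widetilde v$ in $U\cup G$.

Finally, if $v_i\to u$ in $L^1_{\loc}(U)$, then the uniformly bounded functions $\widetilde v_i$ converge to $\widetilde u$ in $L^1$ on bounded subsets of $U\cup G$. This gives the estimate.
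\end{proof}

\section{Main results}

We now prove (I) and (L) for quasiopen sets, and then show that neither property characterizes them.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be any metric measure space, let $U\subset X$ be $1$-quasiopen, and suppose that $\|Du\|(U)<\infty$. Then
\[
\|Du\|(U)=a(u,U).
\]
If $u_i\to u$ in $L^1_{\loc}(U)$, or merely in measure on bounded subsets of $U$, then
\[
\|Du\|(U)\le\liminf_{i\to\infty}\|Du_i\|(U).
\]
\end{theorem}

\begin{proof}
Take an open set $\Om\supset U$ with $\|Du\|(\Om)<\infty$. Choose open sets $G_k$ with $U\cup G_k$ open and $\capa_1(G_k)<k^{-2}$. Intersecting with $\Om$, we may assume that $G_k\subset\Om$. Choose $0\le\eta_k\le1$ with $\eta_k=1$ on $G_k$ and $\|\eta_k\|_{N^{1,1}(X)}<k^{-2}$, and put $\widetilde u_k:=(1-\eta_k)T_ku$. By Lemma \ref{lem:extend},
\begin{align*}
\|Du\|(U)&\le\|D\widetilde u_k\|(U\cup G_k)+\|D(u-\widetilde u_k)\|(U\cup G_k)\\
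&\le a(u,U)+1/k+\|D(u-\widetilde u_k)\|(\Om).
\end{align*}
The last term tends to zero by Proposition \ref{prop:remainder}, applied to the constant sequence $u$. Thus $\|Du\|(U)\le a(u,U)$, and the opposite inequality always holds. The second claim now follows from Lemma \ref{lem:lsc}.
\end{proof}

On the real line, (L) forces $U$ to be open. Indeed, if $x_i\notin U$ and $x_i\to x\in U$, then the functions $\chi_{(x_i,\infty)}$ violate (L). In all higher dimensions the problem posed in \cite{L} has a negative answer. Our example is a perforated set, similar in spirit to those in \cite[Section 9]{BB-OD} and to the carpets of \cite{MTW}.

\begin{theorem}\label{thm:counter}
Let $n\ge2$, and equip $\R^n$ with the Euclidean metric and the Lebesgue measure $\mathcal L^n$. There is a $G_\delta$ set $U\subset\R^n$ with $\mathcal L^n(U)>0$ that satisfies {\rm(I)} and {\rm(L)}, and such that every $1$-quasiopen set $V$ with $\mathcal L^n(V\setminus U)=0$ has measure zero.
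\end{theorem}

\begin{proof}
For $k\in\N$ let
\[
\delta_k:=2^{-k^2},\qquad\ell_k:=2^{-k-1}\delta_k,\qquad J_k:=\delta_k\Z+[0,\ell_k],\qquad F_k:=(J_k)^n,
\]
and let $U:=\R^n\setminus\bigcup_kF_k$. This is a $G_\delta$ set, and it has positive measure since $\sum_k2^{-(k+1)n}<1$.

\emph{Step 1: quasiopen subsets.}
Suppose that $V$ is $1$-quasiopen, with $\mathcal L^n(V\setminus U)=0$ and $\mathcal L^n(V)>0$. Take an open set $G$ with $V\cup G$ open, and $0\le\eta\le1$ with $\eta=1$ on $G$ and $\|\eta\|_{N^{1,1}}<\mathcal L^n(V)$. For a suitable $\zeta\in C^1_c(V\cup G)$, the function $\psi:=\zeta(1-\eta)$ is a nonzero element of $W^{1,1}(\R^n)$. It vanishes outside $V$, hence almost everywhere in each $F_k$. In each cube $Q$ of the grid $\delta_k\Z^n$, the Sobolev-Poincar\'e inequality gives for the mean value $\psi_Q$ that
\[
\ell_k^{n-1}|\psi_Q|\le\|\psi-\psi_Q\|_{L^{n/(n-1)}(Q)}\le C\int_Q|\nabla\psi|\,dx.
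\]
Using also the Poincar\'e inequality and summing over $Q$, we obtain
\[
\|\psi\|_{L^1}\le C(\delta_k+\delta_k^n\ell_k^{1-n})\|\nabla\psi\|_{L^1}\to0\quad\textrm{as }k\to\infty,
\]
a contradiction.

\emph{Step 2: reduction to a compact set.}
By Lemma \ref{lem:lsc} it remains to prove (I). Let $\Om\supset U$ be open with $|Du|(\Om)<\infty$. We may assume that $u$ is bounded, because $|D(u-T_ku)|(\Om)\to0$ and $a(T_ku,U)\le a(u,U)$.

Let $Z$ be the set of $t\in\R$ with $\dist(t,J_k)<\ell_k$ for infinitely many $k$. By the Borel-Cantelli lemma, $\mathcal L^1(Z)=0$. As $n\ge2$, the set $Z^n$ has null projection on each coordinate hyperplane, so $|Du|(Z^n\cap\Om)=0$ by slicing, see \cite[Section 3.11]{AFP}. If $x\in U\setminus Z^n$, then $\dist(x,F_k)$ is positive for all $k$ and at least $\ell_k$ for large $k$. Thus it suffices to show that $|Du|(K)\le a(u,U)$ for each of the compact sets
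\[
K:=\{x:\,|x|\le1/c,\ \dist(x,F_k)\ge c\ell_k\textrm{ for all }k\}\subset U,\qquad c>0.
\]
Let $W_m:=\{x:\,\dist(x,K)<c\ell_{m-1}/2\}$, and let $Q_m$ be the union of the closed cubes of the grid $\delta_m\Z^n$ that meet $W_m$. Since $\delta_m/\ell_{m-1}=2^{1-m}$, for all large $m$ the set $Q_m$ lies in $\Om$ and misses $F_1,\dots,F_{m-1}$. Fix such an $m$.

\emph{Step 3: collapsing the remaining holes.}
The set $J:=\bigcup_{k\ge m}J_k$ is $\delta_m$-periodic and occupies a proportion $\theta\le2^{-m}$ of each period. Put
\[
L_m:=(1-\theta)^{-1},\qquad s(t):=L_m\int_0^t\chi_{\R\setminus J}\,d\mathcal L^1,\qquad\tau(y):=\min s^{-1}(y).
\]
The function $s$ is nondecreasing, $L_m$-Lipschitz, and fixes the points of $\delta_m\Z$. The values that it takes more than once form a countable set $E\supset s(J)$. Also $\tau_\#\mathcal L^1=s'\mathcal L^1$. Let $S,R\colon\R^n\to\R^n$ act by $s$ and $\tau$, respectively, in each coordinate. Then $S$ is $L_m$-Lipschitz and $S^{-1}(W_m)\subset Q_m$. The map $R$ takes each open grid cube into itself, takes almost every point of $W_m$ into $U$, and satisfies $R_\#\mathcal L^n\le L_m^n\mathcal L^n$. We claim that
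\begin{equation}\label{eq:collapse}
|D(u\circ R)|(W_m)\le L_m^{n-1}a(u,U).
\end{equation}

Let $v\in N^{1,1}_{\loc}(U)$ be bounded, with an upper gradient $g\in L^1(U)$, extended by zero. Let $e$ be a unit vector with nonzero coordinates, and let $\pi$ be the orthogonal projection onto $e^\perp$. The points with at least two coordinates in $E$ form a countable union of $(n-2)$-planes. So for almost every $z\in e^\perp$, the line $\pi^{-1}(z)$ contains no such point. Let $[p,q]\subset W_m$ be a segment of such a line whose end points have no coordinate in $E$; this excludes only countably many points of the line.

The compact set $\Gamma:=S^{-1}([p,q])$ is connected, since the fibers of $S$ over $[p,q]$ are points or segments parallel to an axis. For $x,x'\in\Gamma$, no two of the numbers $e_j(x_j-x_j')$ have opposite signs. Hence $x\mapsto\sum_jx_j\operatorname{sgn}e_j$ is bi-Lipschitz on $\Gamma$, and $\Gamma$ is a rectifiable arc from $R(p)$ to $R(q)$. It misses $F_k$ for $k<m$ because $\Gamma\subset Q_m$, and for $k\ge m$ because $S(F_k)\subset E^n$. Thus $\Gamma\subset U$, and
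\[
|v(R(p))-v(R(q))|\le\int_{S^{-1}([p,q])}g\,d\mathcal H^1.
\]
By slicing and the coarea formula for $\pi\circ S$, for every open $O\subset W_m$ we get
\[
|D_e(v\circ R)|(O)\le\int_{e^\perp}\int_{S^{-1}(O\cap\pi^{-1}(z))}g\,d\mathcal H^1\,dz
\le L_m^{n-1}\int_{S^{-1}(O)}g\,dx.
\]
So the single measure $L_m^{n-1}S_\#(g\mathcal L^n)$ dominates $|D_e(v\circ R)|$ for a dense set of directions $e$, and therefore it dominates $|D(v\circ R)|$. In particular,
\[
|D(v\circ R)|(W_m)\le L_m^{n-1}\int_Ug\,dx.
\]
The functions $v_i\to u$ in the definition of $a(u,U)$ can be taken uniformly bounded, and then $v_i\circ R\to u\circ R$ in $L^1(W_m)$. This proves \eqref{eq:collapse}.

\emph{Step 4: conclusion.}
By the Poincar\'e inequality in the grid cubes $Q\subset Q_m$,
\[
\int_{W_m}|u\circ R-u|\,dx\le(1+L_m^n)\sum_Q\int_Q|u-u_Q|\,dx\le C\delta_m|Du|(\Om).
\]
Take $\zeta_m\in C^1_c(W_m)$ with $0\le\zeta_m\le1$, $\zeta_m=1$ on $K$, and $|\nabla\zeta_m|\le C/(c\ell_{m-1})$. For $\varphi\in C^1_c(\R^n;\R^n)$ with $|\varphi|\le1$, the last estimate and \eqref{eq:collapse} give
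\[
\int\zeta_m\varphi\cdot dDu=-\int u\operatorname{div}(\zeta_m\varphi)\,dx
\le L_m^{n-1}a(u,U)+C'\delta_m/\ell_{m-1},
\]
with $C'$ independent of $m$. Letting $m\to\infty$, we get $\int_K\varphi\cdot dDu\le a(u,U)$. The supremum over $\varphi$ gives $|Du|(K)\le a(u,U)$.
\end{proof}

\section{A characterization of quasiopen sets}

In this section we show that (L) does characterize quasiopen sets when it is required for a whole family of measures. Except in Example \ref{ex:tree}, we assume that $X$ is complete and has more than one point, and that there are constants $C_d,C_P,\lambda\ge1$ such that
\[
0<\mu(2B)\le C_d\,\mu(B),\qquad\int_B|u-u_B|\,d\mu\le C_Pr\int_{\lambda B}g\,d\mu
\]
for all balls $B=B(x,r)$, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$ of $u$. Here $u_B$ is the mean value. Such a space is proper and connected, and its points have measure zero. We give $X\times\R$ the metric $\max\{d(x,y),|t-t'|\}$.

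\begin{theorem}\label{thm:char}
Let $X$ be complete and doubling and support a $(1,1)$-Poincar\'e inequality. For a Borel set $U\subset X$, the following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $U$ is $1$-quasiopen.
\item For every metric measure space $(Y,d_Y,\nu)$ and every Lipschitz map $f\colon Y\to X$ with $f_\#\nu\le\mu$, the set $f^{-1}(U)$ satisfies {\rm(I)} in $Y$.
\item For every Radon measure $\nu$ on $X\times\R$ whose projection to $X$ is at most $\mu$, the set $U\times\R$ satisfies {\rm(L)} in $(X\times\R,\nu)$.
\end{enumerate}
\end{theorem}

The work lies in showing that (3) implies (1). If $U$ is not quasiopen, we will stack infinitely many pieces of $X$ in $X\times\R$, with every second junction lying over $X\setminus U$ and with the junctions converging to a subset of $U$. A jump across these junctions is invisible in $U\times\R$, but the limiting jump is not. The difficulty is to make the limiting jump have positive and finite variation while the projected measure stays bounded by $\mu$.

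We first list the known results that we need. The codimension one Hausdorff measure is
\[
\mathcal H(A):=\lim_{R\to0}\inf\left\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\,A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\right\}.
\]
Let $\rcapa_1(A,B)$ be the infimum of $\int_Xg_v\,d\mu$ over $v\in N^{1,1}(X)$ with $v\ge1$ on $A$ and $v=0$ outside $B$. The base $b_1A$ is the set of points $x$ at which
\[
\limsup_{r\to0}\ r\,\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}>0.
\]
The constants in the following statements depend only on $C_d,C_P,\lambda$.
\begin{itemize}
\item[(P1)] $\capa_1$ and $\mathcal H$ have the same null sets. Every bounded Borel set $A$ has a compact subset $A'$ with $\capa_1(A)\le C\capa_1(A')$. If $E$ contains a neighborhood of $A$, then $\capa_1(A)\le C(\mu(E)+P(E,X))$. See \cite[Corollary 3.8, Theorems 4.3 and 5.1]{HaKi}.
\item[(P2)] For any $A$, the set $A\cup b_1A$ is the $1$-fine closure of $A$ and has the same $1$-capacity as $A$ \cite[Corollary 3.5, Proposition 3.8]{L-Fed}. Its complement, being $1$-finely open, is $1$-quasiopen \cite{L-CK}.
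\item[(P3)] If $K$ is compact, $\mathcal H(K)>0$, and $\mathcal H(\{x\})=0$ for all $x\in K$, then $K$ has a compact subset of positive and finite $\mathcal H$-measure \cite[Theorem 3.3]{L-CK}.
\item[(P4)] There is $\kappa>0$ such that if $P(E,X)<\infty$, then $P(E,A)\le C\mathcal H(A\cap\Sigma E)$ for Borel sets $A$. Here $\Sigma E$ is the set of points at which both $E$ and $X\setminus E$ have lower density at least $\kappa$. See \cite[Theorems 5.3 and 5.4]{A} and \cite[Theorem 4.6]{AMP}.
\end{itemize}
We also use the coarea formula, the $\BV$ compactness theorem, and the relative isoperimetric inequality $\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,\lambda B)$, all found in \cite{M}.

We abbreviate $\sigma(v):=\int v\,d\sigma$. The next lemma is the standard separation argument, used for example in Howroyd's proof of Frostman's lemma \cite{How}.

\begin{lemma}\label{lem:minimax}
Let $A\subset X$ be compact, and let $p$ be a seminorm on a vector space $\mathcal V$ of continuous functions on $X$. Suppose that $p(v)\ge c>0$ whenever $v\in\mathcal V$ and $v\ge1$ on $A$. Then there is a probability measure $\sigma$ on $A$ with $c|\sigma(v)|\le p(v)$ for all $v\in\mathcal V$.
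\end{lemma}

\begin{proof}
The open convex set $O:=\{\phi\in C(A):\,\phi>1\}$ is disjoint from the symmetric convex set $D:=\{v|_A:\,p(v)<c\}$. Hence there is a nonzero signed measure $\sigma$ on $A$ with $\sup_D\sigma\le\inf_O\sigma$. Being bounded below on $O$, it is nonnegative. After normalization $\inf_O\sigma=1$, and the claim follows.
\end{proof}

Below, $K$ is a nonempty compact set, and
\[
\rho:=\dist(\cdot,K),\qquad X_0:=\{\rho<2\}.
\]
If $\mathcal H(K)<\infty$, then $\mu(K)=0$, and for each $s>0$ there is a Lipschitz function $\eta\colon X\to[0,1]$ with
\begin{equation}\label{eq:cutoff}
\eta=1\textrm{ near }K,\quad\eta=0\textrm{ on }\{\rho\ge s\},\quad\int_Xg_\eta\,d\mu\le C_d(\mathcal H(K)+1).
\end{equation}
To see this, take a nearly optimal finite cover of $K$ by small balls $B(x_i,r_i)$ meeting $K$, and let $\eta:=\max_i\min\{1,(2-d(\cdot,x_i)/r_i)_+\}$.

The following lemma says that such a set $K$ cannot screen off sets of large capacity. The reason is that $K$ has only boundedly many ``sides''.

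\begin{lemma}\label{lem:sides}
Suppose that $\mathcal H(K)<\infty$. For every $c>0$ there is $c'>0$ with the following property. If $A\subset X\setminus K$ is compact and $\capa_1(A)\ge c$, then there is $s>0$ such that
\[
\int_{\{\rho>s\}}(|v|+g_v)\,d\mu\ge c'
\]
for all Lipschitz functions $v$ with $v\ge1$ on $A$.
\end{lemma}

\begin{proof}
Let $\Om:=X\setminus K$. Suppose that the conclusion fails for a set $A$ and the number $c'=\eps$. Then there are Lipschitz functions $0\le v_k\le1$ with $v_k=1$ on $A$ and $\int_{\{\rho>1/k\}}(v_k+g_{v_k})\,d\mu<\eps$. A subsequence converges in $L^1_{\loc}(\Om)$ to some $v$ with $\int_\Om v\,d\mu+\|Dv\|(\Om)\le\eps$. Take a Lipschitz function $0\le\zeta\le1$ with compact support in $\Om$ and $\zeta=1$ near $A$. By the Leibniz rule, for large $k$ in the subsequence, $w:=v+\zeta(v_k-v)$ satisfies $\int_\Om w\,d\mu+\|Dw\|(\Om)<4\eps$. By the coarea formula, some set $E:=\{w>t\}$ with $0<t<1$ has $\mu(E)+P(E,\Om)<4\eps$. It contains a neighborhood of $A$, since $w=v_k$ near $A$.

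So if the lemma is false, there are sets $A_j$ with $\capa_1(A_j)\ge c$, and sets $E_j$ containing neighborhoods of them, with $\mu(E_j)+P(E_j,\Om)\le2^{-j}$. Put
\[
G_j:=\bigcup_{i\ge j}E_i,\qquad D_j:=G_j\setminus G_{j+1}.
\]
Then $P(D_j,\Om)\le2^{2-j}$. With $\eta$ as in \eqref{eq:cutoff} and $s\to0$, the functions $(1-\eta)\chi_{D_j}$ tend to $\chi_{D_j}$ in $L^1(X)$ and have bounded total variations in $X$. Thus $P(D_j,X)<\infty$. The sets $D_j$ are disjoint, so each point lies in at most $1/\kappa$ of the sets $\Sigma D_j$. By (P4), $\sum_jP(D_j,K)\le C\mathcal H(K)/\kappa$, and therefore $\sum_jP(D_j,X)<\infty$. As $G_j=\bigcup_{i\ge j}D_i$ up to a null set, (P1) gives
\[
c\le\capa_1(A_j)\le C\Big(\mu(G_j)+\sum_{i\ge j}P(D_i,X)\Big)\to0,
\]
a contradiction.
\end{proof}

Now we construct the junctions $A_l$ and the densities $w_l$ of the pieces.

\begin{proposition}\label{prop:chain}
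Let $U$ be a Borel set that is not $1$-quasiopen. Then there exist a compact set $K\subset U$ with $\mu(K)=0$, a constant $C_0$, and for each $l\in\N$ a compact set $A_l$, a probability measure $\sigma_l$ on $A_l$, and a function $w_l=c_l\chi_{R_l}$ with $c_l>0$ and $R_l\subset X_0$ open, such that the following hold for all Lipschitz functions $v\colon X\to[0,1]$.
\begin{enumerate}[{\rm(a)}]
\item $\sup_{A_l}\rho\to0$, and $A_l\cap U=\emptyset$ for even $l$.
\item $\sigma_l(v)\le C_0\int_{X_0}(v+g_v)\,d\mu$ for odd $l$.
\item $|\sigma_{l+1}(v)-\sigma_l(v)|\le\int_Xg_vw_l\,d\mu+2^{-l-1}$.
\item $\sum_lw_l\le C_0$.
\item There is a Lipschitz function $\xi_l\colon X\to[0,1]$, equal to $1$ near $A_l$ and to $0$ near $A_{l+1}$, with $\int_Xg_{\xi_l}w_l\,d\mu\le C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F:=X\setminus U$. By (P2), the set $V:=U\setminus b_1F$ is $1$-quasiopen. Take a $G_\delta$ set $V'\supset V$ with $\capa_1(V'\setminus V)=0$. The Borel set $U\setminus V'$ has positive capacity. Otherwise $U$ would be the union of $V$ and a set of zero capacity, and so $1$-quasiopen, as $\capa_1$ is an outer capacity. By (P1) and (P3) there is a compact set $K\subset U\cap b_1F$ such that either $0<\mathcal H(K)<\infty$, or $K$ is a single point and $\mathcal H(K)=\infty$. In both cases $\mu(K)=0$ and $\capa_1(K)>0$. Put
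\[
\zeta_m:=\min\{1,(2-m\rho)_+\},\qquad m\in\N.
\]

\emph{Case 1: $0<\mathcal H(K)<\infty$.}
Since $K\subset b_1(F\cap\{\rho<1/j\})$, (P2) and (P1) give compact sets $K_j\subset F\cap\{\rho<1/j\}$ with $\capa_1(K_j)\ge\capa_1(K)/C$. By Lemmas \ref{lem:sides} and \ref{lem:minimax}, there are a constant $M$, numbers $s_j>0$, and probability measures $\tau_j$ on $K_j$ with
\[
|\tau_j(v)|\le M\int_{\{\rho>s_j\}}(|v|+g_v)\,d\mu
\]
for all compactly supported Lipschitz functions $v$. Applying this to $\zeta_mv$, we get for $m\le j$ and every Lipschitz function $v$ that
\[
|\tau_j(v)|\le M\int_{\{s_j<\rho<2/m\}}g_v\,d\mu+M(m+1)\int_{X_0}|v|\,d\mu.
\]
By the Hahn-Banach theorem, a linear functional dominated by a sum of two seminorms is a sum of two functionals dominated by the respective seminorms. Hence there are functions $h_{j,m}$ on $X_0$ with $|h_{j,m}|\le M(m+1)$ and
\begin{equation}\label{eq:HB}
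\Big|\tau_j(v)-\int_{X_0}vh_{j,m}\,d\mu\Big|\le M\int_{\{s_j<\rho<2/m\}}g_v\,d\mu,\qquad m\le j.
\end{equation}

Let $h_{j,m}:=0$ for $m>j$. The vectors $(2^{-m}h_{j,m})_{m\in\N}$ form a bounded sequence in the Hilbert space $\ell^2(L^2(X_0))$. By Mazur's lemma, some sequence of finite convex combinations of them, the $j$th using only indices at least $j$, converges in norm. Replace $\tau_j$ and $h_{j,m}$ by the corresponding combinations, $K_j$ by the corresponding finite union, and $s_j$ by the corresponding minimum. This preserves \eqref{eq:HB}, the bound on $h_{j,m}$, and the inclusion $K_j\subset F\cap\{\rho<1/j\}$. In addition, $(h_{j,m})_{j}$ is now a Cauchy sequence in $L^1(X_0)$ for each $m$.

We choose strictly increasing sequences $(m_l)$ and $(j_l)$, starting with $m_1:=1$. Given $m_l$, take $j_l\ge m_l$ so large that
\[
\|h_{j,m_l}-h_{j_l,m_l}\|_{L^1(X_0)}\le2^{-l-1}\quad\textrm{for all }j\ge j_l.
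\]
Take $\eta_l$ as in \eqref{eq:cutoff}, vanishing near $K_{j_l}$. Then take $m_{l+1}$ so large that $2/m_{l+1}<s_{j_l}$ and $\eta_l=1$ on $\{\rho<2/m_{l+1}\}$. Define
\[
A_l:=K_{j_l},\quad\sigma_l:=\tau_{j_l},\quad R_l:=\{2/m_{l+2}<\rho<2/m_l\},\quad c_l:=2M.
\]
Property (a) is clear, and (b) follows from \eqref{eq:HB} with $m=1$. Property (c) follows from \eqref{eq:HB} with $m=m_l$ and $j=j_l,j_{l+1}$. No point lies in more than two of the sets $R_l$, which gives (d). Finally, (e) holds with $\xi_l:=1-\eta_l$.

\emph{Case 2: $K=\{x\}$ and $\mathcal H(K)=\infty$.}
Now $\mu(B(x,r))/r\to\infty$ as $r\to0$. Since $x\in b_1F$, there are $r_j\to0$, $r_j<1/\lambda$, with
\[
\rcapa_1(F\cap B(x,r_j),B(x,2r_j))\to\infty.
\]
Let $\capa^r(A)$ be the infimum of $\int_X(|v|/r+g_v)\,d\mu$ over $v\in N^{1,1}(X)$ with $v\ge1$ on $A$. Multiplying by a cutoff function shows that $\rcapa_1(A,B(x,2r))\le\capa^r(A)$ for $A\subset B(x,r)$. Moreover, $r\capa^r$ is the $1$-capacity of $(X,d/r,\mu)$, which has the same doubling and Poincar\'e constants as $X$. So (P1) gives compact sets $K_j\subset F\cap B(x,r_j)$ with $\capa^{r_j}(K_j)\to\infty$. We claim that the finite numbers
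\[
p_j:=\inf\left\{\int_{X_0}g_v\,d\mu:\,v\textrm{ Lipschitz},\ v(x)=0,\ v\ge1\textrm{ on }K_j\right\}
\]
tend to infinity.

Let $v$ be admissible for $p_j$, with $0\le v\le1$, and let $B:=B(x,2r_j)$. If $v_B\le1/2$, we test $\capa^{r_j}(K_j)$ with $2(v-v_B)_+$ times a cutoff function for $B$. The Poincar\'e inequality then gives $\capa^{r_j}(K_j)\le C\int_{X_0}g_v\,d\mu$. If $v_B>1/2$, then for $0<t<1/4$ the set $E:=\{v>t\}$ occupies at least a quarter of $B$ in measure, but it misses a neighborhood of $x$. Thus for some $s\le2r_j$ it occupies at least a quarter of $B(x,s)$ and less than a quarter of $B(x,s/2)$. By doubling and the relative isoperimetric inequality, $\mu(B(x,s))/s\le CP(E,X_0)$. By the coarea formula,
\[
\inf_{s\le2r_j}\frac{\mu(B(x,s))}{s}\le4C\int_{X_0}g_v\,d\mu.
\]
The two estimates prove the claim.

Pass to a subsequence with $p_j\ge2^j$. Lemma \ref{lem:minimax}, applied to the Lipschitz functions vanishing at $x$, gives probability measures $\tau_j$ on $K_j$ with
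\[
|\tau_j(v)-v(x)|\le p_j^{-1}\int_{X_0}g_v\,d\mu
\]
for all Lipschitz $v$. Let $A_{2j-1}:=\{x\}$, with $\sigma_{2j-1}$ the Dirac measure, and let
\[
A_{2j}:=K_j,\qquad\sigma_{2j}:=\tau_j,\qquad w_{2j-1}=w_{2j}:=\chi_{X_0}/p_j.
\]
Then (a), (c) and (d) hold, and (b) follows from $v(x)\capa_1(K)\le\|\zeta_1v\|_{N^{1,1}(X)}$. For (e), take $v$ admissible for $p_j$ with $\int_{X_0}g_v\,d\mu\le2p_j$, and put $\xi_{2j}:=\min\{1,(3v-1)_+\}$ and $\xi_{2j-1}:=1-\xi_{2j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
If $f$ is as in (2), then \eqref{eq:pullback} shows that the capacity of $f^{-1}(G)$ is at most a constant times that of $G$. So preimages of $1$-quasiopen sets are $1$-quasiopen, and (1) implies (2) by Theorem \ref{thm:main}. By Lemma \ref{lem:lsc}, (2) implies (3).

Suppose that (1) fails, and take the objects from Proposition \ref{prop:chain}. Define $1$-Lipschitz functions on $X$ by
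\[
\phi_l:=\sum_{k>l}2^{-k}\min\{1,\dist(\cdot,A_k)\}\quad(l=0,1,\dots),\qquad\phi_\infty:=-\rho.
\]
Thus $\phi_0\ge\phi_1\ge\dots\ge0\ge\phi_\infty$, and $\phi_{l-1}=\phi_l$ exactly on $A_l$. The maps $\Phi_l(x):=(x,\phi_l(x))$ are isometric embeddings into $X\times\R$. With $w_0=w_\infty:=\chi_{X_0}$, let
\[
\nu:=\sum_{0\le l\le\infty}(\Phi_l)_\#(w_l\mu).
\]
By (d), the projection of $\nu$ is at most $(C_0+2)\mu$. Constant factors in the measure do not affect (L), so it suffices to show that (L) fails for $U\times\R$ and $\nu$. We may work in the compact set $Y$ defined as the closure of $\bigcup_{0\le l\le\infty}\Phi_l(X_0)$. It carries $\nu$, and it lies in the union of the graphs and $X\times\{0\}$. On $Y$ define
\[
u:=\chi_{\{(x,t):\,t\ge0\}},\qquad u_l:=\chi_{\{(x,t):\,t\ge\phi_{l-1}(x)\}},\quad l\in\N.
\]
Both functions equal $1$ on the graphs of $\phi_0,\dots,\phi_{l-1}$, and both vanish where $t<0$. As $\mu(K)=0$, it follows that $u_l\to u$ in $L^1(\nu)$.

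The function $u_l$ is locally constant in $Y\setminus(A_l\times\R)$, so by (a),
\[
\|Du_l\|(U\times\R)=0\quad\textrm{for even }l.
\]
Likewise $u$ is locally constant in $Y\setminus(K\times\R)$. Since $K\subset U$, this gives $\|Du\|(U\times\R)=\|Du\|(Y)$. It remains to prove that
\begin{equation}\label{eq:goal}
0<\|Du\|(Y)<\infty.
\end{equation}

For the upper bound, regard $\xi_l$ as a function of $(x,t)$, and let
\[
V_l:=(1-\xi_l)u_l+\xi_lu_{l+1}.
\]
By (e), $V_l$ is locally Lipschitz on $Y$, and clearly $V_l\to u$ in $L^1(\nu)$. Let $O_l$ be the part of $Y$ lying on the graph of $\phi_l$ over $X\setminus(A_l\cup A_{l+1})$. This set is open in $Y$ and meets no other graph. We have $V_l=\xi_l$ in $O_l$, and $V_l$ is constant near each point of $Y\setminus O_l$. By \eqref{eq:pullback} and (e),
\[
\int_Yg_{V_l}\,d\nu\le\int_Xg_{\xi_l}w_l\,d\mu\le C_0.
\]
Hence $\|Du\|(Y)\le C_0$.

For the lower bound, let $V\colon X\times\R\to[0,1]$ be Lipschitz, and put $v_l:=V\circ\Phi_l$. Applying \eqref{eq:pullback} to $\Phi_l$ on the open set $\{w_l>0\}$, we get
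\[
\sum_{0\le l\le\infty}\int_Xg_{v_l}w_l\,d\mu\le\int_Yg_V\,d\nu.
\]
Since $v_{l-1}=v_l$ on $A_l$, property (c) gives for every $N\in\N$
\[
\sigma_1(v_0)-\sigma_N(v_N)=\sum_{l=1}^{N-1}\big(\sigma_l(v_l)-\sigma_{l+1}(v_l)\big)\le\int_Yg_V\,d\nu+\frac12.
\]
By (a), $\sup_{A_N}|v_N-v_\infty|\to0$. We estimate $\sigma_1(1-v_0)$ and $\sigma_N(v_\infty)$ by (b), and let $N\to\infty$ through odd values. This yields
\begin{align*}
\frac12&\le\int_Yg_V\,d\nu+C_0\int_{X_0}(1-v_0+v_\infty+g_{v_0}+g_{v_\infty})\,d\mu\\
&\le(C_0+1)\int_Yg_V\,d\nu+C_0\int_Y|V-u|\,d\nu.
\end{align*}
As $Y$ is compact, $\|Du\|(Y)$ can be computed with Lipschitz approximations, and these can be extended to $X\times\R$ and truncated. Thus $\|Du\|(Y)\ge1/(2C_0+2)$. This proves \eqref{eq:goal}, and so (3) fails.
\end{proof}

The implications from (1) to (2) and from (2) to (3) hold in every metric measure space. The remaining one does not.

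\begin{example}\label{ex:tree}
Let $s$ run over the finite sequences of positive integers, including the empty one, and write $|s|$ for the length of $s$. Choose $b_s>0$ with $\sum_sb_s<\infty$. Let $I_s$ be a copy of $[0,2b_s]$ with midpoint $m_s$. For $n\in\N$, attach the left end point of $I_{sn}$ to the point $(1+1/n)b_s$ of $I_s$. Let $U$ be the resulting tree with its length metric, and let $X$ be its completion, which is compact. The set $F:=X\setminus U$ consists of the ends of the infinite branches. Let $\mu(F)=0$, and let $\mu$ have density $1$ on the left half of each $I_s$ and density $b_s$ on the right half.

\emph{The Borel set $U$ is not $1$-quasiopen.} Suppose that it is. Since $\capa_1(\{m_\emptyset\})>0$, there are then a set $G$ with $U\cup G$ open and a function $\eta\in N^{1,1}(X)$ with $\eta=1$ on $G$ and $\eta(m_\emptyset)<1$. Let $g\in L^1(X)$ be an upper gradient of $\eta$. For each $s$, the integral of $1+g$ over the arc from $m_s$ to $m_{sn}$ tends to zero as $n\to\infty$. By concatenating such arcs, we can join $m_\emptyset$ to $F$ by curves on which the integral of $1+g$ is arbitrarily small. The points of $F$ near $m_\emptyset$ lie in $G$, so $\eta(m_\emptyset)=1$, a contradiction.

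\emph{Every compact set $A\subset F$ has zero capacity.} For each $s$, the set $A$ meets the closed subtrees starting with $I_{sn}$ for only finitely many $n$, since $m_s\notin A$. Fix $k$. For each of the finitely many $s$ with $|s|=k$ whose subtree meets $A$, let a function rise linearly from $0$ to $1$ along $I_s$, from $m_s$ to the nearest of the relevant attachment points. Extend it continuously so that it is constant along all other arcs. This gives
\[
\capa_1(A)\le\sum_{|s|=k}b_s+\sum_{|s|\ge k}\mu(I_s)\to0\quad\textrm{as }k\to\infty.
\]

\emph{Condition {\rm(3)} holds.} Let $\nu$ be as in (3), and let $u,u_i$ be as in (L) for the set $U\times\R$, with all total variations finite. Choose open supersets $\Om,\Om_i$ of $U\times\R$ with $\|Du\|(\Om)<\infty$ and $\|Du_i\|(\Om_i)\le\|Du_i\|(U\times\R)+1/i$. Their complements are $\sigma$-compact subsets of $F\times\R$, so they have zero capacity by \eqref{eq:pullback}. Since the capacity is outer, $U':=\Om\cap\bigcap_i\Om_i$ is $1$-quasiopen. As $\nu(F\times\R)=0$, Theorem \ref{thm:main} gives
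\[
\|Du\|(U\times\R)\le\|Du\|(U')\le\liminf_{i\to\infty}\|Du_i\|(U')\le\liminf_{i\to\infty}\|Du_i\|(U\times\R).
\]
\end{example}

\section{Uniform absolute continuity}

We return to an arbitrary metric measure space. For complete doubling spaces with a Poincar\'e inequality, the following is \cite[Theorem 5.6]{L}, proved there by means of Baire's category theorem. Proposition \ref{prop:remainder} gives it directly.

\begin{theorem}\label{thm:uac}
Let $\Om\subset X$ be open. Suppose that $u_i\to u$ in $L^1_{\loc}(\Om)$ and $\|Du_i\|(\Om)\to\|Du\|(\Om)$, all these total variations being finite. Then for every $\eps>0$ there is $\delta>0$ such that
\[
\sup_{i\in\N}\|Du_i\|(A)\le\eps
\]
for all open sets $A\subset\Om$ with $\capa_1(A)<\delta$. If $\capa_1$ is an outer capacity, in particular if $X$ is locally complete, then the same holds for arbitrary sets $A\subset\Om$.
\end{theorem}

\begin{proof}
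If the first claim fails, there are open sets $G_k\subset\Om$ and indices $i_k$ with $\capa_1(G_k)<k^{-2}$ and $\|Du_{i_k}\|(G_k)>\eps$. Passing to a subsequence, we may assume that $i_k$ is constant or tends to infinity. In either case Proposition \ref{prop:remainder} applies to the sequence $(u_{i_k})$. Take $0\le\eta_k\le1$ with $\eta_k=1$ on $G_k$ and $\|\eta_k\|_{N^{1,1}(X)}<k^{-2}$. Since $(1-\eta_k)T_ku_{i_k}$ vanishes on $G_k$,
\[
\eps<\|Du_{i_k}\|(G_k)\le\|D(u_{i_k}-(1-\eta_k)T_ku_{i_k})\|(\Om)\to0,
\]
a contradiction. For the second claim, enlarge $A$ to an open subset of $\Om$ of capacity less than $\delta$.
\end{proof}

\end{document}
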